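\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Dim}{Dim}
\newcommand{\PP}{\mathbf{P}}

\title{A cubic FKG inequality for multiple events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We add a cubic term to Gladkov's FKG inequality for increasing events with equal pairwise intersections. For three events the new inequality describes exactly which probabilities can occur, and for any number of events the new term is optimal up to a factor of~$3$. As applications, we answer a question of Narayanan, Kahn and Spirkl, and prove a conjecture of Behague, Kuperus, Morrison and Wright in the case of three cross-Sperner families.
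\end{abstract}

\section{Introduction}

Let $H_n$ be the hypercube of subsets of $\{1,\dots,n\}$, ordered by inclusion. The \textit{Harris--Kleitman inequality} \cite{H,Kl} states that under a product measure $\mu$ any two closed-upwards events satisfy
\begin{equation}\label{HK}
\mu(X_1\cap X_2)\ge\mu(X_1)\mu(X_2).
\end{equation}
The \textit{FKG inequality} \cite{FKG} gives the same conclusion whenever $\mu$ has the \textit{FKG property} $\mu(x\cup y)\mu(x\cap y)\ge\mu(x)\mu(y)$. A measure satisfying \eqref{HK} is called \textit{positively associated} (PA).

Gladkov \cite{G1} found that these measures obey more than \eqref{HK}. Suppose that $k$ closed-upwards events have all their pairwise intersections equal to one event of probability $a$. Let $c_i$ be the probability that only the $i$-th event occurs, and let $b$ be the probability that none does. Then
\begin{equation}\label{quad}
ab\ge\sum_{i<j}c_ic_j.
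\end{equation}
Gladkov and Zimin \cite{GZ} placed \eqref{quad} in a wider family of inequalities proved by induction on the hypercube. A version for complementary pairs of sets appears in the proof of Hilton's conjecture by B\"ottcher, Noohi, Skokan and Talbot \cite{BNST}. Other extensions of \eqref{HK} to several events are proved in \cite{AK,RS} and conjectured in \cite{Sa}. We know of no earlier improvement of \eqref{quad} in terms of the numbers $a,b,c_i$.

We show that the right side of \eqref{quad} can be increased by a cubic term (Theorem~\ref{main}). For $k=3$ the result is
$$ab\ \ge\ c_1c_2+c_1c_3+c_2c_3+\frac{c_1c_2c_3}{\max(a,b)},$$
and no further constraint exists. For every $k$ our bound on the gap in \eqref{quad} is optimal up to a factor of $3$ (Theorem~\ref{sharp}). The exact answer for $k\ge4$ is stated as Conjecture~\ref{conj}, which we do not prove. We then pass to measures with the FKG property (Theorem~\ref{UI}), and give applications to set families and to percolation.

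An induction of the kind used in \cite{G1} cannot detect the cubic term (Remark~\ref{noinduction}). We use instead the ranks of inclusion matrices acting on two and three copies of $H_n$. Such ranks are a standard tool of extremal set theory \cite{BF}; for instance, Huang, Kupavskii and Tian \cite{HKT} sharpen the Marica--Sch\"onheim inequality by a rank term. The main new step is Lemma~\ref{three}.

\section{Cubic Harris--Kleitman inequality}

Call a partition
$$H_n=A\sqcup C_1\sqcup\dots\sqcup C_k\sqcup B,\qquad k\ge2,$$
\textit{admissible} if every $A\cup C_i$ is closed upwards. Given a measure $\mu$, put
$$a=\mu(A),\qquad b=\mu(B),\qquad c_i=\mu(C_i),\qquad m=\max(a,b).$$
Let $e_r$ denote the $r$-th elementary symmetric polynomial, evaluated at $(c_1,\dots,c_k)$ unless other arguments are shown. Our main result is the following.

\begin{theorem}\label{main}
For every product probability measure on $H_n$ and every admissible partition, we have $ab\ge e_2$ and
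\begin{align}
(a+b)(ab-e_2)&\ \ge\ e_3,\label{sum}\\
m\,(ab-e_2)&\ \ge\ c_i\,e_2(c_1,\dots,c_{i-1},c_{i+1},\dots,c_k)\qquad\text{for all }i.\label{max}
\end{align}
\end{theorem}

Call a probability vector $(a,b,c_1,\dots,c_k)$ \textit{realizable} if it comes from some product measure and some admissible partition. If $m=0$, then $ab\ge e_2$ leaves only one nonzero $c_i$, so we disregard this case. Independent events suggest the condition
\begin{equation}\label{prod}
\prod_{i=1}^k(m+c_i)\le m^{k-1}.
\end{equation}
Expanding the product and using $a+b+e_1=1$ and $m(a+b-m)=ab$, we see that for $m>0$ it is equivalent to
\begin{equation}\label{series}
ab\ \ge\ e_2+\frac{e_3}{m}+\frac{e_4}{m^2}+\dots+\frac{e_k}{m^{k-2}}.
\end{equation}

\begin{theorem}\label{sharp}
Let $(a,b,c_1,\dots,c_k)$ be a probability vector with $m>0$.
\begin{enumerate}
\item[\rm(i)] If \eqref{prod} holds, then the vector is realizable.
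\item[\rm(ii)] For $k=3$, the vector is realizable if and only if \eqref{prod} holds.
\item[\rm(iii)] For every $k$, if $(a+b)(ab-e_2)\ge3e_3$, then the vector is realizable.
\end{enumerate}
\end{theorem}

\begin{conjecture}\label{conj}
For every $k$, all realizable vectors with $m>0$ satisfy \eqref{prod}.
\end{conjecture}

This is the natural guess, and we claim no priority for its statement. We prove it only for $k\le3$.

\begin{remark}\label{noinduction}
Let $k=3$ and take a positive vector with $ab=e_2$. Move mass from $b$ to $c_1$ and from $c_3$ to $a$, in the proportion $(b+c_1+c_2):(a+c_2+c_3)$. This preserves $ab=e_2$. So the vector lies on a segment whose ends have $c_1=0$ and $c_3=0$. Both ends are realizable, and one stochastically dominates the other. An induction on $n$ that remembers only the probabilities of the parts therefore cannot exclude this vector, although Theorem~\ref{main} does.
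\end{remark}

We now prepare for the proof of Theorem~\ref{main}. The union of $A$ with any collection of the $C_i$ is closed upwards. By taking complements, the union of $B$ with any such collection is closed downwards. For $0\le l\le k$ put
$$P_l=C_1\cup\dots\cup C_l,\qquad G_l=A\cup C_{l+1}\cup\dots\cup C_k,\qquad s_l=c_{l+1}+\dots+c_k.$$
In particular, $G_0$ is the complement of $B$.

\medskip\noindent\textbf{Weighted dimension.}
For $r=2,3$, let $W_r$ be the vector space over $\mathbb F_2$ whose basis consists of the tuples $\langle x_1,\dots,x_r\rangle$ of points of $H_n$. The \textit{type} of a tuple is the sum $\sigma\in\{0,\dots,r\}^n$ of the indicator vectors of its entries. Since $\mu$ is a product measure, the weight $\mu(x_1)\cdots\mu(x_r)$ depends only on the type; call it $\omega(\sigma)$.

Every linear map below preserves types, and every subspace $V$ below is the direct sum of its parts $V_\sigma$ of fixed type. Define
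$$\Dim V=\sum_\sigma\omega(\sigma)\dim V_\sigma.$$
By the \textit{rank} of a map we mean $\Dim$ of its image. Working type by type, we see that $\Dim$ is monotone and additive, that the rank--nullity formula holds, and that transposition preserves rank.

For $X,Y\subseteq H_n$, let $[X,Y]$ be the span of all $\langle x,y\rangle$ with $x\in X$ and $y\in Y$. Thus $\Dim[X,Y]=\mu(X)\mu(Y)$. We write $v|_{X,Y}$ for the coordinate projection of $v$ to $[X,Y]$, and $*$ for the set $H_n$. The same notation is used for triples.

\medskip\noindent\textbf{Three involutions.}
Define operators on $W_2$ by
$$E\langle x,y\rangle=\sum_{u\subseteq x\setminus y}\langle x\setminus u,\,y\cup u\rangle,\qquad S\langle x,y\rangle=\langle y,x\rangle,\qquad F=SES.$$
Each is the $n$-th tensor power of its version for $n=1$. For $n=1$ they fix $\langle0,0\rangle$ and $\langle1,1\rangle$, and act on the span of $\langle1,0\rangle,\langle0,1\rangle$ by the matrices
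$$E=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad F=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Hence, for all $n$,
\begin{equation}\label{rel}
E^2=F^2=1,\qquad EF=SE,\qquad FE=ES=SF,\qquad F=E^{\mathsf T}.
\end{equation}
The operator $E$ lowers the first entry of a pair and raises the second, and $F$ does the opposite. We use this constantly. For example, $E$ maps $[C_i,*]$ into $[B\cup C_i,*]$ and $[*,C_i]$ into $[*,A\cup C_i]$, while $F$ preserves $[G_l,*]$ and $[*,B]$. Both operators are unitriangular, so for all $X$ and $Y$,
\begin{equation}\label{inv}
v\mapsto(Ev)|_{X,Y}\quad\text{and}\quad v\mapsto(Fv)|_{X,Y}\quad\text{are bijections of }[X,Y].
\end{equation}

\medskip\noindent\textbf{Two copies.}
Define
\begin{align*}
K_l&=\{v\in[G_l,B]:\ (Ev)|_{*,P_l}=0\}&&(0\le l\le k),\\
L_l&=\{v\in[G_{l-1},B]:\ (Ev)|_{*,P_l}=0\}&&(1\le l\le k).
\end{align*}
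These spaces form a chain
$$[G_0,B]=K_0\supseteq L_1\supseteq K_1\supseteq\dots\supseteq L_k\supseteq K_k.$$
Denote its steps by
$$\alpha_l=\Dim K_{l-1}-\Dim L_l,\qquad\beta_l=\Dim L_l-\Dim K_l.$$
Note that $\alpha_l$ is the rank of the map $v\mapsto(Ev)|_{*,C_l}$ on $K_{l-1}$.

\begin{lemma}\label{two}
For $1\le l\le k$, the number $\gamma_l:=\alpha_l-c_l(b+s_l)$ is nonnegative.
\end{lemma}

\begin{proof}
We define a linear map $h\mapsto h'$ on $[C_l,\,B\cup C_{l+1}\cup\dots\cup C_k]$, a space of weighted dimension $c_l(b+s_l)$. For $h\in[C_l,B]$ let $h'=0$. For $h\in[C_l,C_j]$ with $j>l$, use \eqref{inv} to find the unique $h'\in[A\cup C_l,C_j]$ with $(Fh')|_{A\cup C_l,C_j}=h$; note that $Fh'\in[A\cup C_l,B\cup C_j]$.

In both cases $h+Fh'\in[A\cup C_l,B]$. Therefore
$$v:=F(h+Fh')=Fh+h'\ \in\ [A\cup C_l,B]\subseteq[G_{l-1},B].$$
By \eqref{rel}, $Ev=SEh+Eh'$. Here $Eh'\in[*,G_l]$ and $SEh\in[*,B\cup C_l]$, so
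$$(Ev)|_{*,P_l}=S\big((Eh)|_{C_l,*}\big)\in[*,C_l].$$
Thus $v\in K_{l-1}$, and by \eqref{inv} the map $h\mapsto(Ev)|_{*,C_l}$ is injective.
\end{proof}

Summing the lemma along the chain gives
\begin{equation}\label{Klower}
\Dim K_l\ \ge\ \sum_{j>l}\alpha_j\ \ge\ bs_l+e_2(c_{l+1},\dots,c_k).
\end{equation}
Also, $(a+s_0)b=\Dim K_0\ge\sum_l(\alpha_l+\beta_l)$ and $\sum_lc_l(b+s_l)=bs_0+e_2$. Hence
\begin{equation}\label{budget}
ab-e_2\ \ge\ \sum_{l=1}^k(\beta_l+\gamma_l)\ \ge\ 0.
\end{equation}
This already reproves \eqref{quad}. It remains to bound the $\beta_l$ and $\gamma_l$ from below.

For $\xi\in[*,P_k]$ define
$$\partial\xi=E\big((E\xi)|_{*,A}\big)\in[*,A].$$
Since $E\xi\in[*,P_k\cup A]$ and $E^2=1$, we have
\begin{equation}\label{lift}
\xi+\partial\xi=E\big((E\xi)|_{*,P_k}\big).
\end{equation}
If $\xi\in[*,C_i]$, then $(E\xi)|_{*,P_k}=(E\xi)|_{*,C_i}$, and by \eqref{inv} this is a bijection of $[*,C_i]$. For $1\le t\le k$, let $\tau_t$ be the rank of the map
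$$[G_0,P_t]\to[B,A],\qquad\xi\mapsto(\partial\xi)|_{B,*}.$$

\begin{lemma}\label{tau}
We have $\tau_k\le ab$ and $\tau_1=\alpha_1-bc_1$.
\end{lemma}

\begin{proof}
The first claim holds because $\Dim[B,A]=ab$.

By transposition, $\alpha_1$ is the rank of $\xi\mapsto(F\xi)|_{G_0,B}$ on $[*,C_1]$. Applying $S$ and using $SF=FE$, it is also the rank of $\xi\mapsto(FE\xi)|_{B,G_0}$. The pairs outside $[B,G_0]$ span $[G_0,*]+[*,B]$, which is preserved by the involution $F$. So $F$ can be dropped without changing the kernel. As $E\xi\in[*,G_0]$, we conclude that $\alpha_1$ is the rank of $\xi\mapsto(E\xi)|_{B,*}$ on $[*,C_1]$.

By \eqref{lift}, $E[*,C_1]=\{\xi+\partial\xi:\xi\in[*,C_1]\}$. So $\alpha_1$ is the rank of the map $\xi\mapsto\xi|_{B,*}+(\partial\xi)|_{B,*}$ on $[*,C_1]$. The two summands lie in $[B,C_1]$ and $[B,A]$ respectively. The kernel therefore consists of those $\xi\in[G_0,C_1]$ with $(\partial\xi)|_{B,*}=0$, and has weighted dimension $(1-b)c_1-\tau_1$. Since $\Dim[*,C_1]=c_1$, we get $\alpha_1=bc_1+\tau_1$.
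\end{proof}

\begin{lemma}\label{lead}
Let $\xi=\xi_l+\dots+\xi_k$, where $\xi_i\in[G_l,C_i]$, and suppose that $(\partial\xi)|_{B,*}=0$. Then $\partial\xi\in[G_{l-1},A]$. If moreover $\partial\xi\in[G_l,A]$, then $\xi_l=0$.
\end{lemma}

\begin{proof}
Put $v=\xi+\partial\xi$ and $\eta_i=(E\xi_i)|_{*,C_i}$. By \eqref{lift}, $v=\sum_{i\ge l}E\eta_i$. By \eqref{rel},
$$Fv=\sum_{i\ge l}ES\eta_i,\qquad\text{where }ES\eta_i\in[B\cup C_i,*].$$
The hypothesis gives $v\in[G_0,*]$, and hence $Fv\in[G_0,*]$. The display then shows that $Fv\in[G_{l-1},*]$, so $v=F(Fv)\in[G_{l-1},*]$. Since $\xi\in[G_l,*]$, the first claim follows.

If $\partial\xi\in[G_l,A]$, then $v$ and $Fv$ lie in $[G_l,*]$. Thus $(ES\eta_l)|_{C_l,*}=(Fv)|_{C_l,*}=0$. Using \eqref{inv} twice, we get $\eta_l=0$ and then $\xi_l=0$.
\end{proof}

\medskip\noindent\textbf{Three copies.}
The next lemma produces the cubic term.

\begin{lemma}\label{three}
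For $1\le t\le k$,
$$\sum_{l=1}^tc_l\Dim K_l\ \le\ b\,\tau_t+a\sum_{l=1}^t\beta_l.$$
\end{lemma}

\begin{proof}
Let $E_{12}$ and $E_{13}$ be the operators on $W_3$ that apply $E$ in positions $1,2$ and $1,3$ respectively. They commute. Indeed, it suffices to check this for $n=1$, where both products act by
\begin{gather*}
\langle1,0,0\rangle\mapsto\langle1,0,0\rangle+\langle0,1,0\rangle+\langle0,0,1\rangle,\\
\langle1,1,0\rangle\mapsto\langle1,1,0\rangle+\langle0,1,1\rangle,\qquad
\langle1,0,1\rangle\mapsto\langle1,0,1\rangle+\langle0,1,1\rangle,
\end{gather*}
and fix the other five triples. For $w\in W_3$ put
$$\partial w=E_{12}\big((E_{12}w)|_{*,A,*}\big),\qquad T_lw=(E_{13}w)|_{*,*,P_l}.$$
Since $E_{12}$ does not change the third entry and $E_{13}$ does not change the second,
\begin{equation}\label{commute}
T_l\,\partial=\partial\,T_l.
\end{equation}

For $V\subseteq W_2$ and $Y\subseteq H_n$, let $V^Y\subseteq W_3$ be spanned by the vectors that have an element of $V$ in positions $1,3$ and a point of $Y$ in position $2$. Then $\Dim V^Y=\mu(Y)\Dim V$. For $1\le l\le t+1$ define
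$$Z_l=\Big\{w\in\bigoplus_{i=l}^tK_i^{C_i}:\ (\partial w)|_{B,*,*}=0\Big\},$$
so that $Z_1\supseteq\dots\supseteq Z_{t+1}=0$. All the spaces $K_i^{C_i}$ here lie in $[G_0,P_t,B]$, on which the map $w\mapsto(\partial w)|_{B,*,*}$ has rank $b\tau_t$. Hence
\begin{equation}\label{Z1}
\Dim Z_1\ \ge\ \sum_{l=1}^tc_l\Dim K_l-b\tau_t.
\end{equation}

Now fix $l\le t$ and take $w=w_l+\dots+w_t\in Z_l$, where $w_i\in K_i^{C_i}\subseteq[G_l,C_i,B]$. Apply Lemma~\ref{lead} separately for each value of the third entry. It gives $\partial w\in[G_{l-1},A,B]$. Next, $T_lw=0$ because $P_l\subseteq P_i$ for $i\ge l$. So $T_l\partial w=0$ by \eqref{commute}. These two facts say precisely that
$$\partial w\in L_l^A.$$
If $\partial w$ lies in the smaller space $K_l^A\subseteq[G_l,A,B]$, then the second part of Lemma~\ref{lead} gives $w_l=0$, that is, $w\in Z_{l+1}$. So $\partial$ induces a map $Z_l\to L_l^A/K_l^A$ whose kernel is contained in $Z_{l+1}$. Consequently
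$$\Dim Z_l-\Dim Z_{l+1}\le a\beta_l.$$
Sum this over $l$ and compare with \eqref{Z1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The inequality $ab\ge e_2$ is contained in \eqref{budget}. Apply Lemma~\ref{three} with $t=k$. By \eqref{Klower}, its left side is at least
$$\sum_{l=1}^kc_l\big(bs_l+e_2(c_{l+1},\dots,c_k)\big)=be_2+e_3.$$
By Lemma~\ref{tau} and \eqref{budget}, its right side is at most $ab^2+a(ab-e_2)$. This proves \eqref{sum}.

For \eqref{max} we may relabel so that $i=1$. Apply Lemma~\ref{three} with $t=1$. Lemma~\ref{tau} gives $\tau_1=c_1s_1+\gamma_1$, so by \eqref{Klower},
$$c_1\big(bs_1+e_2(c_2,\dots,c_k)\big)\ \le\ b(c_1s_1+\gamma_1)+a\beta_1.$$
Since $\beta_1,\gamma_1\ge0$, we conclude from \eqref{budget} that
\[c_1e_2(c_2,\dots,c_k)\ \le\ b\gamma_1+a\beta_1\ \le\ m(\beta_1+\gamma_1)\ \le\ m(ab-e_2).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
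(i) Complementing all sets exchanges the roles of $A$ and $B$, so assume $m=b$. By \eqref{prod}, the number $q:=b\prod_i(1+c_i/b)$ is at most $1$. Choose a random subset of $\{1,\dots,k+1\}$ by including each $i\le k$ with probability $c_i/(b+c_i)$, and $k+1$ with probability $1-q$, all independently. Let $B=\{\varnothing\}$, let $C_i=\{\{i\}\}$ for $i\le k$, and let $A$ consist of the remaining sets. This partition is admissible, $\mu(B)=b$, and $\mu(C_i)=c_i$.

(ii) For $k=3$, inequality \eqref{max} coincides with \eqref{series}. The converse is part (i).

(iii) We verify \eqref{series}. The hypothesis gives $e_2\le ab\le m^2$ and $ab-e_2\ge3e_3/(2m)$. If $e_3=0$ there is nothing more to prove. Otherwise, Newton's inequalities show that the sequence $r!\,e_r$ is log-concave. Together with $2e_2\le e_1^2$, this gives
$$(r+1)e_{r+1}\ \le\ \frac{2e_2}{e_1}\,e_r\ \le\ \sqrt{2e_2}\;e_r\ \le\ \sqrt2\,m\,e_r\qquad(r\ge1).$$
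Therefore
\[\sum_{r\ge3}\frac{e_r}{m^{r-2}}\ \le\ \frac{e_3}{m}\left(1+\frac{\sqrt2/4}{1-\sqrt2/5}\right)\ <\ \frac{3e_3}{2m}\ \le\ ab-e_2.\qedhere\]
\end{proof}

\section{UI and FUI measures}

Following Kahn \cite{Ka}, a measure on $H_n$ is \textit{FUI} if it is the image of a product measure on some $H_N$ under an order-preserving map $H_N\to H_n$. It is \textit{UI} if it is a limit of FUI measures on $H_n$. Every measure with the FKG property is FUI; see \cite[Footnote~1]{Ka} and \cite[Proposition~3.1]{G1}. Our inequalities transfer to this setting by the argument used for \eqref{quad} in \cite{G1}.

\begin{theorem}\label{UI}
Theorem~\ref{main} holds for all UI measures, and in particular for all probability measures with the FKG property.
\end{theorem}

\begin{proof}
The preimage of an admissible partition under an order-preserving map is admissible. This settles the FUI case. Both sides of each inequality are continuous in $\mu$, which settles the UI case.
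\end{proof}

Gladkov \cite{G1} used \eqref{quad} to show that a PA measure need not be UI, answering a question of Kahn. His example belongs to a family in which we can now identify all UI measures.

\begin{corollary}
Let $\mu$ be a probability measure on $H_3$ that gives mass $a$ to $\{1,2,3\}$, mass $c_i$ to $\{i\}$, mass $b$ to $\varnothing$, and no mass to the two-element sets. Suppose $m>0$. Then $\mu$ is UI if and only if it is FUI, and this happens if and only if $m(ab-e_2)\ge c_1c_2c_3$.
\end{corollary}

\begin{proof}
If $\mu$ is UI, apply Theorem~\ref{UI} with $A=\{x:|x|\ge2\}$, $C_i=\{\{i\}\}$ and $B=\{\varnothing\}$. Conversely, if the inequality holds, take a realization from Theorem~\ref{sharp}. The indicators of the three events $A\cup C_i$ are increasing functions of independent bits, and their joint law is $\mu$.
\end{proof}

\begin{remark}
Take $a=b=\frac7{26}$ and $c_1=c_2=c_3=\frac4{26}$. Then $ab>e_2$. The measure is PA, since two closed-upwards events that are nontrivial on its support have covariance at least $ab-e_2$. It is not UI, because $7\cdot(49-48)<4^3$.
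\end{remark}

\section{Applications}

\subsection{Counting families}

Narayanan, Kahn and Spirkl asked whether there are three closed-upwards families in $H_n$ such that, for each of them, the sets belonging to that family alone have density greater than $\frac4{27}$; see \cite[\S5]{W}. Three independent events of probability $\frac13$ give exactly $\frac4{27}$. Williams \cite{W} showed that the \textit{sum} of the three densities can exceed $\frac49$, even for families of equal size, and left this question open. The answer is no.

\begin{corollary}\label{alone}
Let $\mu$ be a UI measure on $H_n$, and let $X_1,\dots,X_k$ be closed upwards, where $k\ge3$. Put $c_i=\mu\big(X_i\setminus\bigcup_{j\ne i}X_j\big)$ and $g=(c_1\cdots c_k)^{1/k}$. If $k=3$, then $g\le\frac4{27}$. In general $kg\le x_k/(1+x_k)$, where $x_k$ is the positive root of
$$\frac{k-1}{2k}\,x^2+\frac{(k-1)(k-2)}{6k^2}\,x^3=\frac14.$$
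As $k\to\infty$, this bound tends to $0.3909\ldots$
\end{corollary}

\begin{proof}
Let $A$ consist of the points lying in at least two of the $X_j$. Let $C_i=X_i\setminus A$, and let $B$ be the rest. This partition is admissible, so Theorem~\ref{UI} applies. We may assume $g>0$, and then $m>0$.

For $k=3$, the AM--GM inequality gives $m+c_i\ge3(m/2)^{2/3}c_i^{1/3}$. Multiplying over $i$ and using \eqref{prod}, we get $\frac{27}4m^2g\le m^2$.

For general $k$, put $s=a+b$. By AM--GM we have $ab\le s^2/4$ and $e_r\ge\binom krg^r$. So \eqref{sum} yields
$$\frac{s^3}4\ \ge\ s\binom k2g^2+\binom k3g^3,$$
which means that $kg/s\le x_k$. Hence $1=s+e_1\ge kg/x_k+kg$. Finally, $x_k$ tends to the positive root $0.641\ldots$ of $2x^3+6x^2=3$.
\end{proof}

Families $\mathcal F_1,\dots,\mathcal F_k\subseteq H_n$ are \textit{cross-Sperner} if members of different families are never comparable. Let $\pi(n,k)$ be the maximum of $|\mathcal F_1|\cdots|\mathcal F_k|$ over such systems. Behague, Kuperus, Morrison and Wright \cite{BKMW} proved that for fixed $k$ and $n\to\infty$,
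\begin{equation}\label{BK}
\pi(n,k)\ \ge\ (1-o(1))\left(\frac{(k-1)^{k-1}}{k^k}\,2^n\right)^k,
\end{equation}
and conjectured that this is asymptotically exact. We confirm the first open case.

\begin{corollary}
For all $n$ we have $\pi(n,3)\le(4/27)^3\,8^n$, and so $\pi(n,3)\sim(4/27)^3\,8^n$. For all sufficiently large $k$ and all $n$, we have $\pi(n,k)\le(0.391\cdot2^n/k)^k$.
\end{corollary}

\begin{proof}
Let $X_i$ be the upward closure of $\mathcal F_i$. Then $\mathcal F_i\subseteq X_i\setminus\bigcup_{j\ne i}X_j$. Apply Corollary~\ref{alone} to the uniform measure, and use \eqref{BK} for the asymptotics.
\end{proof}

For large $k$, the upper bound in \cite{BKMW} has $\frac12$ in place of $0.391$, and inequality \eqref{quad} would give $\sqrt2-1=0.414\ldots$ The conjectured constant is $1/e=0.367\ldots$ By the AM--GM step above, Conjecture~\ref{conj} implies the conjecture of \cite{BKMW} for every $k$.

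\subsection{Percolation}

Consider bond percolation on a finite graph, with independent edges and arbitrary edge probabilities. Fix three vertices $1,2,3$. Write $123$ for the event that they lie in one cluster, $1|2|3$ for the event that they lie in three different clusters, and $ij$ for the event that $i$ is connected to $j$. Let $I_j$ be the event that $j$ is connected to neither of the other two vertices.

\begin{corollary}
If $\PP(123)\ge\PP(1|2|3)$, then
\begin{equation}\label{star}
\PP(12)\,\PP(13)\,\PP(23)\le\PP(123)^2.
\end{equation}
If $\PP(123)\le\PP(1|2|3)$, then
\begin{equation}\label{triangle}
\PP(I_1)\,\PP(I_2)\,\PP(I_3)\le\PP(1|2|3)^2.
\end{equation}
\end{corollary}

\begin{proof}
Take $A=123$, $B=1|2|3$ and $C_j=I_j\setminus B$. Then $A\cup C_1$, $A\cup C_2$ and $A\cup C_3$ are the events $23$, $13$ and $12$, so the partition is admissible. Also $B\cup C_j=I_j$. For $m>0$, the two inequalities are \eqref{prod} with $m=a$ and $m=b$. For $m=0$, only one $c_j$ is nonzero and both sides vanish.
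\end{proof}

Both inequalities are sharp: \eqref{star} is an equality for a star with leaves $1,2,3$, and \eqref{triangle} is an equality for a triangle on $1,2,3$. In the opposite direction, Gladkov \cite{G2} proved that $\PP(123)^2\le8\,\PP(12)\PP(13)\PP(23)$ for every graph.

\end{document}
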